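\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\F}{{\bf F}}
\newcommand{\p}{\mathfrak p}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ee}{\hfill$\Box$}
\newcommand{\vv}{\par\medskip}
\newcommand{\Proof}{\noindent{\sl Proof.}\ \ }
\newcommand{\head}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\Large The distribution of the 2-primary class group of\\[2mm]
hyperelliptic curves with prime discriminant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction}

\noindent Since Gau{\ss} it has been known that the 2-primary class group of ${\bf Q}(\sqrt{-p})$, $p$ prime, is cyclic. Cohn and Lagarias \cite{CL} predicted that every further factor 2 in its order halves the density of the primes concerned. Up to 8 this follows from Chebotar\"ev's theorem. For 16 it was proved by Koymans \cite{Ko}, using the spin of prime ideals (\cite{FIMR}).

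Now let $q$ be an odd prime power, $e\in\F_q$ a non-square and $\p$ a monic prime of degree $k$ in $\F_q[T]$. Let $h(e\p)$ be the class number of $\F_q[T,\sqrt{e\p}]$. Cornelissen \cite{Co} showed that $4\mid h(e\p)$ exactly when $4\mid k$. He also showed that both residues $0$ and $4$ modulo 8 then occur in degree $k$, provided that $q$ is coprime to $k-4$ and larger than a constant $C_k$.

We remove both provisos, pass from existence to density, and treat the higher powers of 2. For $4\mid k$, let $\delta_r(q,k)$ be the proportion of primes of degree $k$ with $2^r\mid h(e\p)$. The expected value is $2^{2-r}$.
\vv
{\bf Theorem 1.}\ \ {\sl Let $r\ge2$ and $2^r\mid k$. For every odd $q$ there are primes $\p,\p'$ of degree $k$ with $h(e\p)\equiv2^r$ and $h(e\p')\equiv0$ modulo $2^{r+1}$.}
\vv
{\bf Theorem 2.}\ \ {\sl For every odd $q$, every $k$ divisible by 4 and every $r\ge3$,
$$\bigl|2^{r-2}\delta_r(q,k)-1\bigr|\le5\left(\frac{2^r}{q^{1/4}}\right)^{k-2}.$$
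In particular, $\delta_r(q,k)\to2^{2-r}$ as $k\to\infty$, for each fixed $q>16^r$.}
\vv
{\bf Theorem 3.}\ \ {\sl There is an absolute constant $c>0$ such that, for every odd $q$ and $4\mid k$,
$$\delta_3(q,k)=\tfrac12+O_q(q^{-ck}),\qquad\delta_4(q,k)=\tfrac14+O_q(q^{-ck}).$$}

{\bf Theorem 4.}\ \ {\sl Let $q$ be odd, $\Omega/\F_q(T)$ a finite Galois extension and $\p_0$ an unramified prime of degree divisible by 4. Among the primes with the same Frobenius class as $\p_0$, infinitely many have $h(e\p)\equiv4$ and infinitely many have $h(e\p)\equiv0$ modulo 8. For no $r\ge3$ does the Frobenius class in $\Omega$ decide whether $2^r\mid h(e\p)$, even with finitely many exceptions.}
\vv
{\bf Corollary 1.}\ \ {\sl Let $s\ge1$, and suppose that $s\le3$ or $q>16^{s+1}$. As $k\to\infty$ through multiples of 4, the Jacobian of $y^2=e\p$ has an $\F_q$-rational point of exact order $2^s$ for a proportion $2^{1-s}+o(1)$ of the primes of degree $k$.}
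\vv
{\bf Corollary 2.}\ \ {\sl Let $q$ be odd and $4\mid k$. The type numbers of the quaternion algebras over $\F_q(T)$ ramified exactly at infinity and one prime of degree $k$ take both parities. Each parity has density $1/2$ as $k\to\infty$.}
\vv
The case $r=2$ of theorem 1 is theorem 2 of \cite{Co} with no hypothesis on $q$. Theorem 4 answers in the negative the question, raised there, whether a field governs the 8-rank. Stokvis \cite{St} constructed governing fields for the 8-rank in the families $y^2=D\p$ when $D$ has a prime factor of odd degree, which excludes our case $D=e$. Over ${\bf Q}$, Koymans and Milovic \cite{KM} deduced from a conjecture on short character sums that no field governs the 16-rank of ${\bf Q}(\sqrt{-p})$.

The closest predecessor of theorem 2 is the work of Ellenberg and Shusterman \cite{ES}, who count $G$-extensions of $\F_q(T)$ with prime conductor for large fixed $q$. In that count $G$ is generated by a single conjugacy class, which is not so for the dihedral 2-groups relevant here.

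One expects that $\delta_r(q,k)\to2^{2-r}$ for all $q$ and $r$. We do not prove this when both $r\ge5$ and $q<16^r$.

The paper is organized as follows. We first express divisibility by 8 through a resultant, after which Weil's bound gives theorem 1. Theorem 2 is reduced in \S3 to a vanishing statement on configuration spaces, proved in \S4. In \S5 we show that divisibility by 16 is decided by a spin, and \S6 proves that this spin is equidistributed. Theorem 4 is obtained in \S7 by substituting rational functions into primes. The corollaries come last.

\head{1. Notations -- The ambiguous class}

(1.1) Put $A=\F_q[T]$ and $K=\F_q(T)$. Let $\sigma$ raise the coefficients of a polynomial to the $q$-th power, and let $\chi$ denote the quadratic character of a finite field. For monic $f$ put $\Res(f,g)=\prod_{f(\beta)=0}g(\beta)$.

Let $k=2l$ and let $J$ be the Jacobian of $y^2=e\p$. The curve has one place $\infty$ at infinity, of degree 2, so $h(e\p)=2\,\#J(\F_q)$. The 2-torsion of a hyperelliptic Jacobian consists of the even sets of branch points modulo complements, with Weil pairing $\langle S,S'\rangle=(-1)^{|S\cap S'|}$. Here Frobenius permutes the roots $\alpha_i=\alpha^{q^i}$ of $\p$ cyclically. So for $4\mid k$ the only rational point of order 2 is $t=\{\alpha_i: i\text{ even}\}$, and the 2-primary part of $J(\F_q)$ is cyclic.

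For $4\mid k$, let $\pi$ and $\varpi$ be the minimal polynomials of $\alpha$ over $\F_{q^2}$ and $\F_{q^4}$. Fix a character $\psi$ of order 4 of $\F_{q^4}^*$, with $\psi(0)=0$. The {\sl spin} of a monic $f\in\F_{q^4}[T]$ is
$$[f]=\psi(\Res(f,f^\sigma)).$$
Finally, put $F(x)=\prod(x^{q^d}-x)$, where $d$ runs over the odd integers with $0<d<l$.
\vv
{\bf (1.2) Proposition.}\ \ {\sl For $4\mid k$ the following are equivalent: {\rm(a)} $8\mid h(e\p)$; {\rm(b)} $\Res(\pi,\pi^\sigma)$ is a square in $\F_q$; {\rm(c)} $F(\alpha)$ is a square in $\F_{q^k}$; {\rm(d)} $[\varpi]^2=1$.}
\vv
\Proof The norms to $\F_q$ of $F(\alpha)$ and of $\Res(\varpi,\varpi^\sigma)$ contain each difference $\alpha_i-\alpha_j$ ($i$ even, $j$ odd) once, with an even number of sign changes. Both therefore equal $\Res(\pi,\pi^\sigma)$, so (b), (c) and (d) are equivalent.

Choose $c=u+v\sqrt e\in\F_{q^2}$ of norm $e$; then $v\neq0$. Write $c\pi=U+V\sqrt e$ with $U,V\in A$. These are coprime, $\deg V=l$, and
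$$(U+y)(U-y)=eV^2,\qquad(c\pi\pm y)^2=2c\pi(U\pm y).$$
Thus $U-y$ has divisor $2D-l\infty$, where $D$ is given by $V=0$, $y=U$. Since $\pi$ is not a square on the curve over $\bar\F_q$, neither is $U\pm y$. It follows that $D-(l/2)\infty$ represents $t$, and that $\sqrt{U+y}$ defines an unramified, non-constant double cover.

The Artin character $\kappa$ of this cover is non-trivial on $J(\F_q)$, so by cyclicity its kernel there is $2J(\F_q)$. Hence (a) means $\kappa(t)=1$. We have $\kappa(D)=\chi(\Res(V/v,2U))$. At infinity, $U+y$ has leading coefficient $u+\sqrt e$, of norm $ev^2$, so $\kappa(\infty)=-1$. Therefore
$$\kappa(t)=(-1)^{l/2}\chi(\Res(V/v,U)).$$
On the other hand, $c^\sigma\pi^\sigma\equiv-2V\sqrt e\bmod\pi$ and $c\pi\equiv U\bmod V$ give
$$\Res(\pi,\pi^\sigma)=(2v)^le^{-l/2}\Res(V/v,U).$$
This proves that (a) is equivalent to (b). \ee

\head{2. Proof of theorem 1}

(2.1) {\sl For $4\mid k$, both residues $0$ and $4$ of $h(e\p)$ modulo 8 occur among the primes of degree $k$ for which $\p(0)$ is a non-square.}

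Neither $F$ nor $xF$ is a square in $\bar\F_q[x]$. Each has at most $\deg F<q^{l+1}/(q^2-1)\le\frac38q^l$ distinct roots. A non-square $\alpha\in\F_{q^k}$ generates a subfield of odd index, so it has even degree and $F(\alpha)\ne0$. By Weil's bound, the number of non-squares $\alpha$ with a prescribed value of $\chi(F(\alpha))$ is
$$\frac14\sum_{\alpha\ne0}\bigl(1-\chi(\alpha)\bigr)\bigl(1\pm\chi(F(\alpha))\bigr)\ge\frac14\Bigl(q^k-1-2\bigl(\tfrac38q^l-1\bigr)q^l\Bigr)>\frac{q^k}{16}.$$
Proper subfields of odd index exist only for $k\ge12$, and together they have at most $2q^{k/3}$ elements. So one of these $\alpha$ has degree $k$. Its norm $\p(0)$ is a non-square, and (1.2) applies.
\vv
(2.2) {\sl If $\p$ has even degree and $\p(0)$ is a non-square, then $\p(T^2)$ is prime and $h(e\p(T^2))/h(e\p)$ is twice an odd integer.}

A root of $\p$ is a non-square in the field it generates, so $\p(T^2)$ is prime. The Jacobian of $y^2=e\p(T^2)$ is isogenous to $J\times J'$, where $J'$ is the Jacobian of $y^2=eT\p$. The quotient of the class numbers is thus $\#J'(\F_q)$.

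The only rational point of order 2 on $J'$ is $(0,0)-\infty$. The character of the unramified cover given by $\sqrt T$ takes the value $\chi(e\p(0))$ at $(0,0)$ and $\chi(e)$ at $\infty$. These differ, so the point is not in $2J'(\F_q)$, and $\#J'(\F_q)\equiv2\bmod4$.
\vv
Theorem 1 follows by applying (2.1) in degree $k/2^{r-2}$ and then applying (2.2) $r-2$ times. \ee

\head{3. Proof of theorem 2}

\noindent We use the trace formula in the manner of \cite{EVW}. Primes are detected by exterior powers as in \cite{ES}, and Betti numbers are bounded as in \cite{ETW}.
\vv
(3.1) Let $Y$ be the scheme over ${\bf Z}[1/2]$ of monic squarefree polynomials $f$ of degree $k$, and $X\to Y$ the $S_k$-cover which orders the roots. Let ${\cal J}$ be the Jacobian of $y^2=f$. Call $t\in{\cal J}[2]$ {\sl balanced} if it is given by $l$ branch points. For $r\ge3$, let $L_{r,t}$ be the space of functions
$$\varphi:\{x\in{\cal J}:2^{r-2}x=t\}\to\bar{\bf Q}_2\quad\text{with}\quad\varphi(x+u)=\langle t,u\rangle\varphi(x)\ \text{ for all }u\in{\cal J}[2].$$
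This is a lisse sheaf of rank $2^{(r-3)(k-2)}$ on $X$, with finite monodromy. The sum $L_r$ over all balanced $t$ descends to $Y$. We identify $\bar{\bf Q}_2$ with ${\bf C}$. Over $\F_q$ we use the curve $y^2=ef$ instead, which does not change the sheaves geometrically.

For a prime $\p$ and $t$ as in (1.1), let $n_r(\p)$ count the $x\in J(\F_q)$ with $2^{r-2}x=t$. It equals $2^{r-2}$ if $2^r\mid h(e\p)$, and 0 otherwise. It is also the trace of Frobenius on the space of all functions on $\{x:2^{r-2}x=t\}$. Decompose this space under translation by $J[2]$. Frobenius fixes only two characters of $J[2]$, namely $1$ and $\langle t,\cdot\rangle$, and the first contributes $n_{r-1}(\p)$. Since no other balanced point is rational,
$$n_r(\p)-n_{r-1}(\p)=\operatorname{tr}({\rm Frob}_\p\mid L_{r,t})=\operatorname{tr}({\rm Frob}_\p\mid L_r).\leqno(3.1.1)$$

(3.2) Let $X_{m,n}$ be the space of $m$ black and $n$ white points in ${\bf C}$, all labelled and distinct. A {\sl twist} is a loop which rotates the points inside some disc rigidly through a full turn and fixes the others. Call it {\sl odd} if the disc contains an odd number of points of each colour. Call a local system of complex vector spaces {\sl odd} if, for some $M\ge1$, the $M$-th power of every odd twist acts as $-1$.

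A balanced $t$ identifies $X({\bf C})$ with $X_{l,l}$. Consider the twist of a disc containing an even set $S$ of branch points. The boundary of the disc lifts to two circles on the curve, with classes $\pm\gamma$, and the twist lifts to the product of their Dehn twists. So, for a suitable sign of the intersection form, it acts on ${\cal J}[2^{r-1}]=H_1({\bf Z}/2^{r-1})$ by
$$x\mapsto x+2(x\cdot\gamma)\gamma.\leqno(3.2.1)$$
Here $2^{r-2}\gamma$ is the 2-torsion point $S$, and $(-1)^{x\cdot\gamma}=\langle t,S\rangle$ whenever $2^{r-2}x=t$. For an odd twist $\langle t,S\rangle=-1$. Its $2^{r-3}$-th power therefore translates each such $x$ by $S$, and acts as $-1$ on $L_{r,t}$. Thus $L_{r,t}$ is odd. The next section proves the following.
\vv
{\bf (3.3) Proposition.}\ \ {\sl Let $m,n$ be positive and even, and let $L$ be an odd local system on $X_{m,n}$. Then $H^i_c(X_{m,n},L)=0$ for $i>\frac32(m+n)+1$.}
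\vv
(3.4) Let St be the standard representation of $S_k$, of dimension $k-1$. The character of $\sum_j(-1)^j\wedge^j{\rm St}$ is $k$ on $k$-cycles and 0 elsewhere. So $k\sum_\p(n_r-n_{r-1})$ is an alternating sum of traces of Frobenius on the groups
$$H^i_c(Y_{\bar\F_q},L_r\otimes\wedge^j{\rm St}).$$
These have the same dimensions as over ${\bf C}$. Indeed, $X$ is the complement of a relative normal crossings divisor in a smooth proper scheme, so the cohomology of its finite \'etale covers specializes, compatibly with finite group actions (\cite{EVW}, \S7).

By (3.3) the groups vanish for $i>3k/2+1$. By Deligne's theorem \cite{De}, the eigenvalues on $H^i_c$ have absolute value at most $q^{i/2}$. The Fox--Neuwirth decomposition of $Y({\bf C})$ has $2^{k-1}$ open cells, and $\binom kl\le\frac382^k$. So the sum of all the dimensions is at most
$$2^{k-1}\cdot2^{k-1}\cdot\tfrac12\tbinom kl\,2^{(r-3)(k-2)}\le3\cdot2^{r(k-2)}.$$
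Hence
$$k\Bigl|\sum_\p(n_r-n_{r-1})\Bigr|\le3q^k\bigl(2^r/q^{1/4}\bigr)^{k-2}.$$
Adding these bounds for the indices $3,\dots,r$ costs a factor of at most $4/3$. Since $n_2=1$ and there are at least $8q^k/(9k)$ primes of degree $k$, theorem 2 follows. \ee

\head{4. Cohomology of odd local systems}

\noindent A central braid which acts as a non-trivial scalar kills cohomology; this principle was exploited for braided vector spaces by Ma \cite{Ma}. We apply it stratum by stratum to prove (3.3), by induction on $m+n$. By symmetry we may assume $n\ge m$.
\vv
(4.1) {\sl A stratification.}\ \ Let $z_1,\dots,z_m$ be the black points. For any other point $w$, let $\rho(w)\in(0,1]$ be its distance to the nearest black point divided by its distance to the second nearest. Then $\rho=1$ exactly on the edges of the Voronoi diagram of the $z_i$. In the open cell of $z_i$ we have $\rho(w)=\max_{i'\ne i}|w-z_i|/|w-z_{i'}|$, and this increases strictly from 0 to 1 along each ray from $z_i$.

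The closed set where $\rho=1$ at every white point has real dimension $2m+n\le\frac32(m+n)$. It has no cohomology in the range concerned.

On its complement, let $S$ be the set of white points at which $\rho$ is minimal, and $S_i\subset S$ the subset lying in the cell of $z_i$. Prescribing $(S_1,\dots,S_m)$ defines a stratum $Z$. The condition $|S|\ge j$ is closed, and $Z$ is open and closed among the configurations with the same $|S|$. By excision it suffices to prove the vanishing on each $Z$.

Put $j=|S|$ and let $p:Z\to X_{m,n-j}$ forget $S$. This is a trivial bundle with fibre
$$E=(0,1)\times\prod_i\{\text{injections }S_i\to S^1\},\qquad\dim E=j+1.$$
The first coordinate is the value of $\rho$ on $S$, divided by its minimum on the other white points (or by 1, if there are none). The remaining coordinates are the directions of the points of $S_i$, seen from $z_i$.
\vv
(4.2) {\sl First case: some $|S_i|$ is odd.}\ \ Rotating the directions of $S_i$ is a free circle action on $E$. Letting the first coordinate become small shows that each orbit is homotopic to the twist of a disc containing just $z_i$ and $S_i$. This twist is odd, so it has no eigenvalue 1, and $L$ has no cohomology on any orbit. Hence $H^*_c(Z,L)=0$.
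\vv
(4.3) {\sl Second case: all $|S_i|$ are even.}\ \ Then $j\ge2$ is even. If $j=n$, then $\dim Z=2m+n+1\le\frac32(m+n)+1$ and we are done.

If $j<n$, we claim that the local systems $R^bp_!L$ are odd. Take an odd twist in $X_{m,n-j}$, with disc $\Delta$. Lift it to $Z$ by also turning the directions attached to the black points in $\Delta$. After a full turn every point of $E$ is back in its place. So the monodromy on $H^b_c(E,L)$ is induced by the automorphism of $L|_E$ given by these lifted loops. When the first coordinate is small, a lifted loop is homotopic to the twist of $\Delta$ in $X_{m,n}$. That twist is still odd, because an even number of white points has been added to $\Delta$. So the $M$-th power of the automorphism is $-1$, as claimed.

By induction, $H^a_c(X_{m,n-j},R^bp_!L)\ne0$ forces
$$a+b\le\tfrac32(m+n-j)+1+(j+1)\le\tfrac32(m+n)+1.$$
The Leray spectral sequence finishes the proof. \ee

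\head{5. Proof of theorem 3}

{\bf (5.1) Proposition.}\ \ {\sl For $4\mid k$ there is a sign $\eta$, depending only on $q$ and $k$, such that $16\mid h(e\p)$ if and only if $[\varpi]=\eta$.}
\vv
\Proof Let $X'$ be the twist of $X_{\F_q}$ by a $k$-cycle. Its rational points are the tuples $(\alpha_i)$ with $\alpha$ of degree $k$. The point $t$ given by the even indices is defined on $X'$, and so is $L=L_{4,t}$. The geometric monodromy of $L$ is a 2-group and can be computed over ${\bf C}$.

Pure braids act on ${\cal J}[8]$ by symplectic matrices $1+2a$, and such an $a$ is self-adjoint modulo 2. The commutator of $1+2a$ and $1+2b$ translates each $x$ with $4x=t$ by $(ab-ba)t$, which is orthogonal to $t$. So commutators act trivially, and $L$ is geometrically a sum of characters $\lambda$. Each is determined by its local monodromies $\lambda_{ij}$ around the diagonals, that is, by its values on the twists of pairs.

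Suppose a disc contains a set $S$ with an even number of points of each colour. By (3.2.1), its twist moves each $x$ by $0$ or $S$, and so acts trivially on $L$. Together with (3.2), this gives
$$\lambda_{ii'}=\lambda_{jj'}=1,\qquad\lambda_{ij}^2=-1,\qquad\lambda_{ij}\lambda_{ij'}\lambda_{i'j}\lambda_{i'j'}=1$$
for even $i\ne i'$ and odd $j\ne j'$.

Only characters fixed by Frobenius contribute to traces, and these satisfy $\lambda_{i+1,j+1}=\lambda_{ij}^q$. Such a character is determined by $\lambda_{01}=\pm\sqrt{-1}$: use the last relation above on the indices $i,i+1,j-1,j$, and induct on $j-i$. So there are at most two of them.

Now $\Res(\varpi,\varpi^\sigma)$ maps $X'$ to the Weil restriction of ${\bf G}_m$ from $\F_{q^4}$. Pulling back the Kummer sheaf of $\psi$ gives a sheaf of rank one with trace function $[\varpi]$. It has $\lambda_{ij}=\zeta^{q^a}$ for $(i,j)\equiv(a,a+1)\bmod4$, where $\zeta^2=-1$, and satisfies all the conditions above. So does its inverse. By (3.1.1) there are therefore constants $\eta,\eta'$ with
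$$n_4(\p)-n_3(\p)=\eta[\varpi]+\eta'[\varpi]^{-1}.$$

If $8\nmid h(e\p)$, the left side is 0 and $[\varpi]^2=-1$. If $8\mid h(e\p)$, then $[\varpi]=\pm1$, and the left side is $2$ or $-2$ according as 16 does or does not divide $h(e\p)$. Both cases occur, by (2.1). The first gives $\eta=\eta'$, and the second gives $\eta=\pm1$ and the assertion. \ee
\vv
{\bf (5.2) Proposition.}\ \ {\sl There is an absolute $c>0$ such that, for $\nu=1,2$,
$$\sum_\varpi[\varpi]^\nu=O_q(q^{(4-c)n}),$$
where $\varpi$ runs over the monic primes of degree $n$ in $\F_{q^4}[T]$.}
\vv
\noindent This is proved in the next section. It shows that $[\varpi]$ is equidistributed among the fourth roots of unity, with a power saving. Each $\p$ of degree $k=4n$ has four factors $\varpi$, and at most $q^{2n}$ primes $\varpi$ of degree $n$ do not arise in this way. So theorem 3 follows from (1.2) and (5.1). \ee

\head{6. Sums of spins}

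\noindent As in \cite{FIMR}, we reduce to linear and bilinear sums. Treating the linear sums as is done there would lead to character sums whose length is the fourth root of the modulus, just outside the range of Burgess's bound \cite{Bu}. We therefore cover the polynomials by lattices of rank two and run Burgess's argument on these. For that argument on progressions of higher rank, see \cite{Ch} and \cite{AS}.
\vv
(6.1) In this section $\psi$ has order 2 or 4, which covers both values of $\nu$. Constants may depend on $q$, except those in exponents $O(\varepsilon n)$, which are absolute. Put $Q=q^4$, $B=\F_Q[T]$ and $|f|=Q^{\deg f}$, and let $N$ be the norm from $B$ to $A$. We write $A_m,B_m$ for the monic polynomials of degree $m$, and $A_{<m},B_{<m}$ for all polynomials of smaller degree. A non-zero polynomial of degree $O(n)$ has $q^{o(n)}$ divisors. Consequently, for $i=O(n)$, at most $Q^{i/2+o(n)}$ elements of $B$ of degree $i$ have squarefull norm.

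Put $(x/W)=\psi(\Res(W,x))$ for monic $W$, and let this symbol depend only on the ideal $(W)$. It is a character in $x$, non-principal if $W$ is prime. As $\psi$ is trivial on $\F_q^*$, we have $(f/g)=(g/f)$ for monic $f,g$. Hence
$$[fg]=[f][g]\,\xi_g(f),\qquad\xi_g(f)=(f/g^\sigma)\,(f/g^{\sigma^{-1}})^q.\leqno(6.1.1)$$
By Vaughan's identity, it suffices to find an absolute $\theta>0$ for which the sums
$$\Sigma_1=\sum_{\deg g\le2\theta n}\Bigl|\sum_{f\in B_n,\ g\mid f}[f]\Bigr|,\qquad\Sigma_2=\sum_{f\in B_a}\sum_{g\in B_b}\alpha_f\beta_g\,\xi_g(f)$$
save a fixed power of $Q^n$. Here $a+b=n$, $a,b\ge\theta n$ and $|\alpha_f|,|\beta_g|\le1$.
\vv
(6.2) {\sl The bilinear sums.}\ \ Let $\xi$ be a non-principal character whose modulus has degree $O(n)$. By Weil's theorem, its sum against the von Mangoldt function over $B_i$ is $O(\min(Q^i,nQ^{i/2}))$. So $\log L(u,\xi)=o(n)$ on any fixed circle inside $|u|=Q^{-1/2}$, and $|\sum_{f\in B_a}\xi(f)|\le Q^{a/2+o(n)}$.

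If a prime $N\varpi$ of $A$, with $\varpi\mid gg'$, divides $N(gg')$ exactly once, then $\xi_g\bar\xi_{g'}$ has a non-trivial component at $\varpi^\sigma$. So this character is non-principal unless $N(gg')$ is squarefull, which happens for at most $Q^{b+o(n)}$ pairs. Cauchy's inequality gives
$$|\Sigma_2|^2\le Q^{a+o(n)}\bigl(Q^{2b+a/2}+Q^{b+a}\bigr)\le Q^{2n-\theta n/2+o(n)}.$$

It remains to prove that, for a small absolute $\varepsilon>0$,
$$\sum_{f\in B_n,\ g\mid f}[f]\ll Q^nq^{-\varepsilon n}\qquad(\deg g\le\varepsilon n).\leqno(6.2.1)$$
One can then take $\theta=\varepsilon/16$.
\vv
(6.3) {\sl Covering by planes.}\ \ Put $d=\lceil(\frac13+\varepsilon)n\rceil$ and $m=n-d$. Choose a coprime pair $(a,b)\in A_m\times A_{<m}$ and a pair $(f_1,f_2)\in B_d\times B_{<d}$, uniformly and independently. We claim that the law of
$$f=af_1+bf_2$$
is within $O(q^{-\varepsilon n})$ of the uniform law on $B_n$, in total variation.

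Take a second independent sample $f'$, with coefficients $a',b'$. The module of $A$-linear relations between $a,b,a',b'$ has a reduced basis, of degrees $m_1\le m_2\le m_3$ say. Its maximal minors recover $a,b,a',b'$ up to signs and a common constant, so $m_1+m_2+m_3=m$. There are $O(q^{4m})$ triples of vectors of these degrees, and each module has at least $q^{2(m_3-m_1)}$ such bases. So these degrees occur with probability $\ll q^{-2(m_3-m_1)}\le q^{m-3m_3}$.

The linear map $B_{<d}^4\to B_{<n}$ given by $(a,b,a',b')$ has a kernel of dimension $\sum_i\max(0,d-m_i)$. Since $m_2<d$, its rank is $n-\max(0,m_3-d)$. Using $m_3\le m$, we get
$$Q^n\,{\rm Prob}(f=f')\le1+O(n^2q^{2m-4d})=1+O(n^2q^{-6\varepsilon n}).$$
The claim follows by Cauchy's inequality.
\vv
(6.4) {\sl Good planes.}\ \ Put $W=f_1f_2^\sigma-f_1^\sigma f_2$, of degree less than $2d$. If $W\neq0$, write $W=W_0W_1$, where $NW_0$ is squarefree, $NW_1$ is squarefull, and the two are coprime. Call $(f_1,f_2)$ {\sl good} if $f_2/f_1\notin\F_{q^2}(T)$ and $\deg W_0\ge2d-2\varepsilon n$. We claim that all but $O(q^{8d-\varepsilon n})$ of the $q^{8d}$ pairs are good.

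The first condition fails for $O(nq^{4d})$ pairs, as one sees by removing $\gcd(f_1,f_2)$. Any other pair spans a $K$-plane, whose intersection with $B$ has a reduced $A$-basis of degrees $d_1,d_2\le d$. There are $O(q^{4(d_1+d_2)})$ planes with given degrees, each containing $O(q^{2(2d-d_1-d_2)})$ pairs. So the planes with $d_1+d_2\le2d-\varepsilon n$ account for $O(n^2q^{8d-2\varepsilon n})$ pairs. Every other plane contains $O(q^{2\varepsilon n})$ pairs.

A plane is determined by its Pl\"ucker coordinates. Up to sign, these are the conjugates of $W$ and of $W'=f_1f_2^{\sigma^2}-f_1^{\sigma^2}f_2\ne0$. They satisfy
$$W'W'^\sigma=WW^{\sigma^2}-W^\sigma W^{\sigma^3},$$
so a given $W$ arises from at most $q^{o(n)}$ planes. Finally, by (6.1), at most $q^{8d-4\varepsilon n+o(n)}$ polynomials $W$ have $\deg W_0<2d-2\varepsilon n$. This proves the claim.
\vv
(6.5) {\sl The spin on a plane.}\ \ We have $f_1f^\sigma\equiv bW\bmod f$. Also $\Res(f,f_1)=\pm\Res(f_1,b)\Res(f_1,f_2)$ and $\Res(f,b)=\Res(a,b)\Res(f_1,b)$. Regard these as polynomial identities in the coefficients of $a,b,f_i,f_i^\sigma$, and cancel $\Res(f_1,b)$. The result is
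$$\Res(f,f^\sigma)\Res(f_1,f_2)=\pm\Res(a,b)\Res(f,W).$$

Fix a good pair and put $u=\gcd(f_1,f_2)$, so that $uu^\sigma\mid W_1$. Apply the identity to $f_1/u,f_2/u$, and then use (6.1.1). For coprime $a,b$ we obtain
$$[f]=(f/W_0)\,\omega(a,b),$$
where $|\omega|\le1$ and $\omega$ depends only on $a,b$ modulo $NW_1$.

Remove the coprimality condition by M\"obius inversion. Common divisors $c$ of degree above $\varepsilon n$ change the average over $(a,b)$ by $O(q^{-\varepsilon n})$. For the other $c$, split the pairs into classes modulo $G=cN(gW_1)$, which has degree at most $13\varepsilon n$. On a class, $\omega$ and the condition $g\mid f$ are constant. So are the symbols at primes dividing $G$, and we delete these primes from $W_0$.

Let ${\cal B}$ be the set of $af_1+bf_2$ coming from one class, and ${\cal S}$ the average of $(x/W_0)$ over $x\in{\cal B}$. Then $\#{\cal B}=q^{4n/3+O(\varepsilon n)}$ and $|W_0|=q^{8n/3+O(\varepsilon n)}$. By (6.3) and (6.4), the bound (6.2.1) will follow from
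$$|{\cal S}|^6\ll q^{-n/10+O(\varepsilon n)}.\leqno(6.5.1)$$

(6.6) {\sl Burgess's argument.}\ \ Let ${\cal Y}$ be the set of $y=G(f_1+vf_2)$ prime to $W_0$, with $v\in A_{<n/10}$. Each prime $\varpi\mid W_0$ excludes at most one class of $v$ modulo $N\varpi$. By inclusion and exclusion, $\#{\cal Y}=q^{n/10-o(n)}$.

For $s\in A_{<n/2}$ and $y\in{\cal Y}$ we have ${\cal B}+sy={\cal B}$. Let $S(z)$ be the average of $((z+s)/W_0)$ over these $s$. Let $\mu$ be the law of $x/y\bmod W_0$ for uniform $x\in{\cal B}$, $y\in{\cal Y}$. Then $|{\cal S}|\le\sum_z\mu(z)|S(z)|$, and H\"older's inequality gives
$$|{\cal S}|^6\le\sum_z\mu(z)^2\cdot\sum_z|S(z)|^6.$$

Expand the last sum over tuples $(s_1,\dots,s_6)$. Those in which no entry occurs just once form a proportion $O(q^{-3n/2})$. If $s_i$ occurs once, Weil's bound at each prime of $W_0$ bounds the sum over $z$ by $q^{o(n)}|W_0|^{1/2}\prod_{j\ne i}|\gcd(W_0,s_i-s_j)|$. A divisor $w$ of $W_0$ divides $s\in A$ only if $Nw$ does, so $|\gcd(W_0,s)|$ has average $q^{o(n)}$ over $s\ne0$. Hence
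$$\sum_z|S(z)|^6\ll|W_0|q^{-3n/2}+q^{o(n)}|W_0|^{1/2}\ll q^{4n/3+O(\varepsilon n)}.$$

For the other sum we count the solutions of $W_0\mid xy'-x'y$. Modulo each prime of $W_0$, the vector $(f_1^\sigma,f_2^\sigma)$ is a multiple of $(f_1,f_2)\ne0$. So if $W_0$ divides a homogeneous form in $f_1,f_2$ with coefficients in $A$, it also divides the conjugate of that form. The form is then divisible by $W_0W_0^{\sigma^{-1}}$, which has degree $4n/3+O(\varepsilon n)$.

If $y=y'$, we apply this to $x-x'$, of degree less than $n$, and find $x=x'$. If $y\ne y'$, then $xy'-x'y$ has degree at most $4n/3+n/10+O(\varepsilon n)$, so it can take at most $q^{2n/5+O(\varepsilon n)}$ values. Two pairs $(x,x')$ giving the same value differ by a solution of $x_0y'=x_0'y$. Since $f_2/f_1$ has degree 4 over $K$, this equation is an identity of binary quadratic forms. It forces $x_0=a_0(f_1+vf_2)$ with $a_0\in A_{<m}$, leaving at most $q^m$ possibilities. Therefore
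$$\sum_z\mu(z)^2\ll\frac1{\#{\cal B}\,\#{\cal Y}}+\frac{q^{2n/5+m+O(\varepsilon n)}}{(\#{\cal B})^2}\ll q^{-4n/3-n/10+O(\varepsilon n)}.$$
This proves (6.5.1), and with it proposition (5.2). \ee

\head{7. Proof of theorem 4}

\noindent We may assume $\F_{q^4}\subset\Omega$. Let $G={\rm Gal}(\Omega/K)$, let $G_0$ be the subgroup fixing the constants, and let $\gamma$ be a Frobenius element of $\p_0$. Choose a monic squarefree $\Phi_1\in A$ vanishing at all finite branch points of $\Omega$. Choose distinct primes $\Phi_2,V_0$ not dividing $\Phi_1$, with $\deg V_0$ odd, and put $\Phi=\Phi_1\Phi_2$.
\vv
{\bf (7.1) Proposition.}\ \ {\sl For every large even $d$ and either sign, there are coprime monic $U,V\in A$ of degrees $d,d-1$ such that $\chi(\Res(U,V))$ has this sign and $R=U/V$ has the following properties.

{\rm(a)} $R$ fixes each zero of $\Phi$. The only ramified points in the fibres above these zeros are the zeros of $\Phi_2$, which have index 2.

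{\rm(b)} All poles of $R$ have order at most 2.

{\rm(c)} No field lies strictly between $\F_q(R)$ and $K$.}
\vv
\Proof By interpolation, choose $R_0\in A$ which fixes the zeros of $\Phi$, is unramified at those of $\Phi_1$, and has index 2 at those of $\Phi_2$. Choose $U_0\equiv V_0R_0\bmod\Phi^3$ whose Legendre symbol modulo $V_0$ is the given sign. With $\mathfrak m=V_0\Phi^3$, put
$$U=U_0+\mathfrak mx,\quad V_1=1+\mathfrak my,\quad V=V_0V_1^2,\quad H=\frac{V_1\,V^{\deg\Phi}\,\Phi(U/V)}{\Phi_1\Phi_2^2}.$$
Then $H\in A[x,y]$ is squarefree over $\bar K$, and its values are prime to $\mathfrak m$. For a prime $\ell\nmid\mathfrak m$, taking $U\equiv1$ and $V_1\equiv\ell\bmod\ell^2$ gives a value not divisible by $\ell^2$.

By Poonen's theorem (\cite{Po}, Theorem 3.4), the density of pairs $(x,y)\in A^2$ at which a squarefree polynomial takes a squarefree value is the product of the local densities. For $H$ this product is positive. The theorem implies that the pairs failing only at large primes have arbitrarily small density. So the same density holds among monic $x,y$ of prescribed large degrees.

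When $H(x,y)$ is squarefree, $U$ and $V$ are coprime, the sign is correct, and (a) and (b) hold. We thus obtain $\gg q^{3d/2}$ functions $R$. Only $O(dq^d)$ functions of degree $d$ are composites of two functions of smaller degree, so L\"uroth's theorem gives (c) for most of them. \ee
\vv
(7.2) The Galois group of the normal closure of $K/\F_q(R)$ is primitive by (c), and contains a transposition in an inertia group by (a). By Jordan's theorem it is $S_d$, and so is its geometric subgroup.

Let $\Gamma$ be the Galois group of the normal closure of $\Omega/\F_q(R)$. This closure is the compositum of $d$ conjugates of $\Omega$, one for each sheet of $R$. The elements of $\Gamma$ fixing the constants and all sheets therefore embed in $G_0^d$. Those supported on the first coordinate form a normal subgroup $G_1$ of $G_0$.

By (a), the fibre above a zero of $\Phi_1$ is unramified and contains no branch point of $\Omega$ other than that zero. So $G_1$ contains the inertia groups of all finite points. In the same way, by (b), it contains the wild inertia at infinity. The affine line over $\bar\F_q$ has no non-trivial connected \'etale cover which is tame at infinity. Hence $G_1=G_0$.
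\vv
(7.3) Take $d\equiv\frac12\deg\p_0$ modulo $[G:G_0]$; then $d$ is even. Choose $g\in\Gamma$ which acts as $\sigma^2$ on the constants and as a $d$-cycle on the sheets. Then $g^d$ acts on $\Omega$ as an element of $\gamma G_0$. Replacing $g$ by $gg_1$ with $g_1\in G_1$ multiplies this element by $g_1$, so we can arrange that it equals $\gamma$.

Chebotar\"ev's theorem gives infinitely many primes $P$ of $\F_q[R]$ with Frobenius element $g$. Such a $P$ has degree $n\equiv2\bmod4$ and is inert in $K$. So $\p=V^nP(U/V)$ is a prime of degree $nd$ with Frobenius element $\gamma$.

Let $\beta_i=\beta^{q^i}$ be the roots of $P$. Then $\pi=\prod_{i\text{ even}}(U-\beta_iV)$, and
$$\Res(\pi,\pi^\sigma)=\Delta^d\,\Res(U,V)^{n^2/4},\qquad\Delta=\prod_{i\text{ even},\ j\text{ odd}}(\beta_i-\beta_j).$$
As $n/2$ is odd, $\Delta^q=-\Delta$, so $\Delta^2$ is a non-square in $\F_q$. Thus
$$\chi(\Res(\pi,\pi^\sigma))=(-1)^{d/2}\chi(\Res(U,V)).$$
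We are free to choose this sign, so (1.2) gives the first assertion of theorem 4. The second follows from the first, because theorem 1 supplies infinitely many primes $\p_0$ with $2^r\mid h(e\p_0)$. \ee

\head{8. Proof of the corollaries}

(8.1) {\sl Proof of corollary 1.}\ \ By (1.1), $J(\F_q)$ has a point of order $2^s$ exactly when $2^{s+1}\mid h(e\p)$. For $s=1$ this always holds. For $s\ge2$, apply theorems 2 and 3. \ee
\vv
(8.2) {\sl Proof of corollary 2.}\ \ By Gekeler's formula (see \cite{Co}, (2.2) and (5.2)), four times the type number equals $2(q^k-1)/(q^2-1)+h(e\p)$. For fixed $q$ and $k$, the two parities therefore correspond to the two residues of $h(e\p)$ modulo 8. Apply theorems 1 and 3. \ee

\end{document}
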